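\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\fin}{{\subset\!\!\!\subset}}
\newcommand{\cstar}{$\mathrm{C}^*$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Rokhlin dimension 1 via an odd isometry]{Rokhlin dimension 1 on unital Kirchberg algebras via an odd isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

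\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Barlak, Enders, Matui, Szab\'o and Winter that outer $\IZ_2$-actions on unital Kirchberg algebras have Rokhlin dimension at most one. Both Rokhlin towers are obtained from a single odd isometry by a geometric series. Approximately central odd isometries are constructed directly from outerness, pure infiniteness and nuclearity. The proof needs no absorption theorem, no $K$-theory and no structure theory of central sequence algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\noindent
Rokhlin dimension was introduced by Hirshberg, Winter and Zacharias in \cite{HWZ}. It replaces the single tower of projections in the Rokhlin property by several towers of positive elements. On Kirchberg algebras, allowing a second tower removes all obstructions other than outerness: Barlak, Enders, Matui, Szab\'o and Winter proved in \cite[2.3]{BEMSW} that an outer $\IZ_2$-action on a unital Kirchberg algebra has Rokhlin dimension at most one. The purpose of this note is to prove their theorem from first principles.

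The argument in \cite{BEMSW} builds towers for a model action on $\CO_\infty$ from projections with prescribed $K_0$-classes, and transfers them to a general action by the Goldstein--Izumi absorption theorem \cite[5.1]{GoldIz}. The result was extended to finite groups by Gardella \cite{Gardella}, see also \cite[2.10]{GHS}, and to amenable, residually finite groups by Szab\'o \cite[Section 7]{Szabo}. Szab\'o's deduction is short, but it rests on the theory of saturated actions developed in the first two sections of his paper. It also needs the theorem of Kirchberg and Phillips \cite{KiPhi} that the central sequence algebra of a unital Kirchberg algebra is simple and purely infinite. The proof below is specific to $\IZ_2$, and uses none of these results.

Its first part is a formula. If $v$ is an isometry with $\alpha(v)=-v$ and $r<1$ is close to $1$, put
\[
h=\sum_{k=0}^\infty(-r)^kv^kv^{*k}\quad\text{and}\quad z=v(rh)^{1/2}.
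\]
Then $z^*z+zz^*$ is close to $\eins$, and the positive and negative parts of $\operatorname{Re}z$ and $\operatorname{Im}z$, squared and doubled, form two Rokhlin towers. Two known ideas meet here. The passage from odd elements to towers comes from the theory of local-triviality dimension, see \cite{GHTW} and \cite[Section 3]{CPT}. In the latter paper, real and imaginary parts of weighted sums of generators are used in this way for graph algebras, and the Toeplitz algebra is among the examples studied. The element $vh^{1/2}$ is the familiar weighted shift solving the $q$-commutation relation for $q=-r$, see \cite{JSW}. What we add is the observation that letting $q$ tend to $-1$ replaces both the model action and the comparison of projections.

The second part shows that an outer action admits approximately central odd isometries. This fact is known; it follows from \cite{GoldIz}, or from \cite{KiPhi} and Nakamura's work \cite{Nakamura}. We prove it directly, so that no difficulty is left in a citation. The method is Kirchberg's way of implementing nuclear maps by isometries, see \cite[Section 1]{KiPhi}, in a form close to \cite[3.1]{MatuiSato} and \cite[5.9]{KiRo}. Outerness enters through a special case of Kishimoto's lemma \cite[1.1]{Kishimoto}, which for involutions follows from the polar decomposition. A diagonal argument takes the place of the excision of pure states from \cite{AAP}.

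\section{Preliminaries}

\begin{nota}
The following conventions are used below.
\begin{itemize}
\item An action of $\IZ_2=\IZ/2\IZ$ is identified with an automorphism $\alpha$ satisfying $\alpha^2=\id$. An element $x$ is \emph{odd} if $\alpha(x)=-x$.
\item $F\fin A$ means that $F$ is a finite subset of $A$, and $a=_\eps b$ means that $\|a-b\|\leq\eps$.
\item $x_+$ and $x_-$ are the positive and negative parts of a self-adjoint element $x$. If $x$ is odd, then $\alpha(x_+)=x_-$.
\item A Kirchberg algebra is a separable, nuclear, simple, purely infinite \cstar-algebra. We use nuclearity in the form of the completely positive approximation property.
\end{itemize}
\end{nota}

We only need the following case of the definition from \cite{HWZ}, as formulated in \cite[1.2]{BEMSW}.

\begin{defi}\label{dimrok}
An action $\alpha:\IZ_2\curvearrowright A$ on a unital \cstar-algebra has \emph{Rokhlin dimension at most $1$} if, given $F\fin A$ and $\eps>0$, one can find positive contractions $f_g^{(l)}\in A$, for $g\in\IZ_2$ and $l=0,1$, with
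\begin{itemize}
\item[(1)] $\sum_{l,g}f_g^{(l)}=_\eps\eins$;
\item[(2)] $\alpha(f_g^{(l)})=_\eps f_{g+1}^{(l)}$ for all $g$ and $l$;
\item[(3)] $f_0^{(l)}f_1^{(l)}=_\eps0$ for all $l$;
\item[(4)] $[f_g^{(l)},a]=_\eps0$ for all $g$, $l$ and $a\in F$.
\end{itemize}
\end{defi}

\begin{rem}\label{pi}
A unital, simple, purely infinite \cstar-algebra $A$ is infinite dimensional, and for each $x\neq0$ in $A$ there are $a,b\in A$ with $axb=\eins$, see \cite[4.1.1]{Rordam}. We record three immediate consequences.
\begin{itemize}
\item[(a)] If $x\neq0$, then $xA$ contains an isometry, namely $xb|xb|^{-1}$.
\item[(b)] $A$ contains any finite number of isometries with mutually orthogonal ranges. Apply (a) to mutually orthogonal, non-zero positive elements.
\item[(c)] If $c=c^*$, $\lambda\in\Sp(c)$ and $\eps>0$, then $w^*cw=_\eps\lambda\eins$ for some isometry $w$. Apply (a) to $g(c)$, where $g$ is continuous, $g(\lambda)=1$, and $g$ vanishes outside $[\lambda-\eps,\lambda+\eps]$.
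\end{itemize}
\end{rem}

\section{Two towers from one isometry}
\noindent
This section contains the construction of the towers. It works in any unital \cstar-algebra.

\begin{lemma}\label{towers}
Let $\alpha:\IZ_2\curvearrowright C$ be an action on a unital \cstar-algebra that contains an odd isometry $v$. For $0<r<1$, there are positive contractions $f^{(0)},f^{(1)}\in C$ such that
\[
f^{(l)}\alpha(f^{(l)})=0\quad\text{for}~l=0,1\quad\text{and}\quad r\eins\leq\sum_{l=0,1}\bigl(f^{(l)}+\alpha(f^{(l)})\bigr)\leq\eins.
\]
\end{lemma}
\begin{proof}
The projections $p_k=v^kv^{*k}$ are decreasing and fixed by $\alpha$. Hence
\[
h=\sum_{k=0}^\infty(-r)^kp_k=\sum_{j=0}^\infty r^{2j}(p_{2j}-rp_{2j+1})
\]
is positive and fixed by $\alpha$. Since $vp_kv^*=p_{k+1}$, we have $h+rvhv^*=\eins$, and in particular $h\leq\eins$. The element $z=v(rh)^{1/2}$ is odd, and so are the self-adjoint elements $x_0=\sqrt2\operatorname{Re}z$ and $x_1=\sqrt2\operatorname{Im}z$. They satisfy
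\[
x_0^2+x_1^2=z^*z+zz^*=rh+rvhv^*=\eins-(1-r)h,
\]
which lies between $r\eins$ and $\eins$. Put $f^{(l)}=\bigl((x_l)_+\bigr)^2$. Then $\alpha(f^{(l)})=\bigl((x_l)_-\bigr)^2$ is orthogonal to $f^{(l)}$, and $f^{(l)}+\alpha(f^{(l)})=x_l^2$.
\end{proof}

\section{The Rokhlin dimension of outer $\IZ_2$-actions}
\noindent
It remains to find odd isometries that are approximately central. In \ref{one element}--\ref{central}, $A$ is a unital Kirchberg algebra and $\alpha:\IZ_2\curvearrowright A$ is an outer action.

\begin{lemma}[cf.~{\cite[1.1]{Kishimoto}}]\label{one element}
If $b\in A$ satisfies $\alpha(b)=b^*$ and $\eps>0$, then there is an isometry $w\in A$ with $w^*b\alpha(w)=_\eps0$.
\end{lemma}
\begin{proof}
If $0\in\Sp(bb^*)$, then \ref{pi}(c) gives an isometry $w$ with $\|w^*b\|\leq\eps$, which suffices.

Otherwise, both $bb^*$ and $b^*b=\alpha(bb^*)$ are invertible. Put $y=(bb^*)^{-1/4}$. Then $\alpha(y)=(b^*b)^{-1/4}$, so
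\[
u=yb\alpha(y)=(bb^*)^{-1/2}b
\]
is a unitary with $\alpha(u)=\alpha(y)b^*y=u^*$. Thus $\beta=\ad(u)\circ\alpha$ satisfies $\beta^2=\id$, and $\beta\neq\id$ because $\alpha$ is outer. Choose a self-adjoint $a$ with $x=a-\beta(a)\neq0$. Then $\beta(x_+)=x_-$, so $x_+\neq0$ and
\[
(yx_+)^*\,b\,\alpha(yx_+)=x_+u\alpha(x_+)=x_+x_-u=0.
\]
By \ref{pi}(a), there is an isometry $w\in yx_+A$, and it satisfies $w^*b\alpha(w)=0$.
\end{proof}

\begin{lemma}\label{state}
There are a state $\phi$ on $A$ and isometries $t_m\in A$ such that
\[
t_m^*at_m\to\phi(a)\eins\quad\text{and}\quad t_m^*a\alpha(t_m)\to0\quad\text{for all}~a\in A.
\]
\end{lemma}
\begin{proof}
The real subspace $H=\{b\in A\mid\alpha(b)=b^*\}$ is invariant under all maps $b\mapsto w^*b\alpha(w)$. It is the fixed point set of the conjugate-linear involution $b\mapsto\alpha(b^*)$, so $A=H+iH$. Choose dense sequences $(a_m)$ in $A_{\mathrm{sa}}$ and $(b_m)$ in $H$, with every term repeated infinitely often.

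Let $t_0=\eins$ and suppose that $t_{m-1}$ is given. By \ref{pi}(c), there is an isometry $w$ such that $(t_{m-1}w)^*a_m(t_{m-1}w)$ is within $1/m$ of a scalar $\lambda_m\eins$. Apply \ref{one element} to $(t_{m-1}w)^*b_m\alpha(t_{m-1}w)\in H$ and $1/m$ to get an isometry $w'$, and put $t_m=t_{m-1}ww'$. Multiplication on the right by further isometries preserves both estimates, so
\[
t_k^*a_mt_k=_{1/m}\lambda_m\eins\quad\text{and}\quad t_k^*b_m\alpha(t_k)=_{1/m}0\quad\text{for all}~k\geq m.
\]
By density, $(t_k^*at_k)_k$ is a Cauchy sequence with scalar limit for each $a\in A_{\mathrm{sa}}$, and $t_k^*b\alpha(t_k)\to0$ for each $b\in H$. Both statements extend to $A$ by linearity, and the scalar limit defines a state.
\end{proof}

\begin{lemma}\label{identity}
For $F\fin A$ and $\eps>0$, there is $s\in A$ such that
\[
s^*as=_\eps a\quad\text{and}\quad s^*a\alpha(s)=_\eps0\quad\text{for all}~a\in F.
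\]
\end{lemma}
\begin{proof}
Let $\phi$ and $t_m$ be as in \ref{state}. By nuclearity, there are completely positive maps $\sigma:A\to M_n$ and $\rho:M_n\to A$ with $\rho(\sigma(a))=_{\eps/3}a$ for $a\in F$. The matrix $[\rho(e_{ij})]\in M_n(A)$ is positive, so we can write
\[
\rho(e_{ij})=\sum_{k=1}^nd_{ki}^*d_{kj}\quad\text{with}\quad d_{ki}\in A.
\]

Since $\sigma$ is completely positive, $\theta([a_{ij}])=\sum_{i,j}\sigma(a_{ij})_{ij}$ is a positive functional on $M_n(A)$. As $A$ is simple, the GNS representation of $\phi$ is faithful. Hence a self-adjoint $X\in M_n(A)$ is positive as soon as $\phi(c^*Xc)\geq0$ for all columns $c\in A^n$. By the Hahn--Banach theorem, $\theta$ is therefore a weak-$*$ limit of finite sums of functionals $X\mapsto\phi(c^*Xc)$. Evaluating at $a\otimes e_{ij}$, we can approximate the numbers $\sigma(a)_{ij}$, simultaneously for all $a\in F$ and all $i,j$, by sums $\sum_{l=1}^N\phi(c_{li}^*ac_{lj})$ with $c_{li}\in A$. We do this so closely that
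\[
T(a):=\sum_{i,j,k,l}\phi(c_{li}^*ac_{lj})\,d_{ki}^*d_{kj}=_{\eps/3}\rho(\sigma(a))\quad\text{for all}~a\in F.
\]

By \ref{pi}(b), choose isometries $w_{kl}$ with mutually orthogonal ranges, for $k\leq n$ and $l\leq N$, and define
\[
s_m=\sum_{i,k,l}c_{li}\,t_m\,w_{kl}\,d_{ki}.
\]
It follows from \ref{state} that
\[
s_m^*as_m\ \longrightarrow\sum_{i,k,l}\,\sum_{j,k',l'}\phi(c_{li}^*ac_{l'j})\,d_{ki}^*w_{kl}^*w_{k'l'}d_{k'j}=T(a).
\]
Each summand of $s_m^*a\alpha(s_m)$ contains a factor $t_m^*\bigl(c_{li}^*a\alpha(c_{l'j})\bigr)\alpha(t_m)$, and its other factors do not depend on $m$. Hence $s_m^*a\alpha(s_m)\to0$, again by \ref{state}. Take $s=s_m$ for large $m$.
\end{proof}

\begin{cor}\label{central}
There are odd isometries $v_n\in A$ with $[a,v_n]\to0$ for all $a\in A$.
\end{cor}
\begin{proof}
Apply \ref{identity} with $\eps=1/n$ to an increasing sequence of finite sets that contain $\eins$ and have dense union. This gives a bounded sequence $(s_n)$ with $s_n^*as_n\to a$ and $s_n^*a\alpha(s_n)\to0$ for all $a\in A$. The elements $v_n=(s_n-\alpha(s_n))/\sqrt2$ are odd, and
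\[
2v_n^*av_n=s_n^*as_n+\alpha\bigl(s_n^*\alpha(a)s_n\bigr)-s_n^*a\alpha(s_n)-\bigl(s_n^*a^*\alpha(s_n)\bigr)^*\ \longrightarrow\ 2a.
\]
In particular, the $\alpha$-fixed elements $v_n^*v_n$ converge to $\eins$. Discard finitely many terms and replace $v_n$ by $v_n(v_n^*v_n)^{-1/2}$. Now the $v_n$ are odd isometries, and still $v_n^*av_n\to a$ for all $a\in A$. Consequently,
\[
[a,v_n]^*[a,v_n]=v_n^*a^*av_n-(v_n^*a^*v_n)a-a^*(v_n^*av_n)+a^*a\ \longrightarrow\ 0.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[2.3]{BEMSW}}]\label{rokhlin}
Every outer action $\alpha:\IZ_2\curvearrowright A$ on a unital Kirchberg algebra has Rokhlin dimension at most $1$.
\end{theorem}
\begin{proof}
Let $F\fin A$ and $0<\eps<1$. The bounded sequences $(x_n)$ with $[a,x_n]\to0$ for all $a\in A$ form a unital \cstar-subalgebra $C\subset\ell^\infty(\IN,A)$, on which $\alpha$ acts coordinatewise. By \ref{central}, $C$ contains an odd isometry. Let $f^{(0)},f^{(1)}\in C$ be given by \ref{towers} for $r=1-\eps$. For every $n$, the $n$-th coordinates of $f^{(l)}$ and $\alpha(f^{(l)})$ are positive contractions $f_0^{(l)},f_1^{(l)}\in A$ satisfying conditions (1)--(3) of \ref{dimrok}, the last two without error. Condition (4) holds once $n$ is large.
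\end{proof}

The bound is attained by the faithful quasi-free action on $\CO_\infty$, see \cite[2.2]{BEMSW}. For larger groups, the self-adjoint odd elements used in \ref{towers} have no equally convenient substitute, which suggests the following problem.

\begin{question}
Let a finite group $G$ act on a unital \cstar-algebra, and let $s$ be an isometry whose translates $\alpha_g(s)$ have mutually orthogonal ranges. Is there a closed formula in these translates for two towers whose sum is close to $\eins$?
\end{question}

\end{document}
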